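\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=4pt}
\setlist[itemize]{leftmargin=*,itemsep=2pt,topsep=3pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\MM}{\mathcal M}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\h}{\mathfrak h}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf1}
\DeclareMathOperator{\Rep}{Rep}
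\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\title{The Haagerup VOA at $c=8$ by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove, without machine calculation, that the Haagerup double is the
module category of a unitary, strongly rational subalgebra of
$V_{E_6\oplus A_2}$. The subalgebra is generated by six currents and one
field of weight two. A maximum principle for correlation functions shows
that it contains no further currents. A $5\times5$ Gram matrix then expresses
its conformal vector in terms of five parafermions, and this identity controls
the lowest weights of all its simple modules. Neither a strong generating set
nor Zhu's algebra is needed.
\end{abstract}

The purpose of this note is to give a proof, checkable with pencil and paper,
of the following theorem announced by Riesen \cite{Rie}.

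\begin{theorem}\label{main}
There is a unitary, strongly rational vertex operator algebra $U$ of central
charge $8$, with conformal inclusions
\[
U\subset V_{E_6\oplus A_2}\subset V_{E_8},
\]
such that $U_1=\ssl_2\oplus\ssl_2$ at levels $1$ and $39$, and $\Rep(U)$ is
equivalent, as a $\C$-linear ribbon category, to the center $Z(\HH_3)$ of the
Haagerup fusion category.
\end{theorem}

\section*{AI Disclosure}

This note was written by an AI system. No step relies on a computer program.

\section*{Methodology and earlier work}

Evans and Gannon \cite{EG11} predicted that a Haagerup algebra should lie in
$V_{E_6\oplus A_2}$. Jiao \cite{Jia} found one at levels $(3,13)$, and Riesen
\cite{Rie} and Huang \cite{Hua} found one at levels $(1,39)$. These algebras are
compared in \cite{DJX}. Arhancet \cite{Arh1,Arh2} classified them and gave
another proof, using conformal nets. As far as we know, every existing proof
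rests on large machine calculations. For example, \cite{Rie} uses twenty-one
certificates and $920$ families of relations to control a Zhu algebra of
dimension $36{,}625$, and \cite{Arh2} also starts from a presentation of a
corner of a Zhu algebra.

We take from \cite{Rie} the affine subalgebra, its simple current extension,
the generator $v$, and the idea of finishing with the Lagrangian algebra
$V_{E_8}$. The lattice of determinant $39$ and its Heisenberg commutant are
studied in \cite{Arh1,Arh3}, where the fields of weights $2/3$, $12/13$ and
$38/39$ already appear. No result of these papers is assumed.

Several of our tools are adaptations. Lemma~\ref{ward} is a form of the
semistability of unitary local systems \cite{MS}. The parafermion relations go
back to \cite{LW,ZF}. The link between Haagerup and near-group categories is
Izumi's \cite{Izu17}, and bounding a multiplicity by counting roots of unity
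is a method of Ostrik and Larson \cite{Ost,Lar}.

\section*{Structure of the proof and calculations}

Three statements replace the machine calculations: a gap in the spectrum of $U$
(Proposition~\ref{gap}), a formula for its conformal vector
(Proposition~\ref{sum}), and a general criterion for $C_2$-cofiniteness
(Lemma~\ref{join}). They imply rationality and determine how the lattice
modules restrict to $U$. The category is recognized from these restrictions.

Besides standard facts on lattice, affine, Virasoro and unitary vertex operator
algebras \cite{CKLW}, we use the following general results.

\begin{enumerate}[label=(\Alph*)]
\item\label{KZ} The Knizhnik--Zamolodchikov (KZ) connection on genus-zero
conformal blocks of $\ssl_2$ at positive integral level preserves a positive
definite Hermitian metric \cite{Ram,Bel}.

\item\label{Potts} In $V_{\sqrt2A_2}$ with trivial cocycle,
$\frac25\omega+\frac15\sum_{(\gamma,\gamma)=4}e^\gamma$ is a Virasoro vector of
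central charge $4/5$ \cite{DLMN}.

\item\label{Ctwo} Let $V$ be $C_2$-cofinite and of CFT type. It has finitely many
simple modules $X$, and $X/C_r(X)$ is finite-dimensional for all $r\ge2$
\cite{Buh}. Its finite-length generalized modules form a braided monoidal
category with right exact tensor product \cite{H09}. If this category is
semisimple, $V$ is rational \cite{McR}. If $V$ is strongly rational, the category
is modular \cite{H08}.

\item\label{EP} In a $\C$-linear abelian braided category with $\End(\one)=\C$, a
simple object $X$ is rigid if $\one$ is a summand of some $Y\otimes X$ and
$\dim\End(X^{\otimes n})<n!$ for some $n$ \cite{EP}.

\item\label{center} A conformal inclusion $V\subset V'$ of strongly rational
algebras, with positive dimensions in $\CC=\Rep(V)$, makes $V'$ a connected
\'etale algebra whose local modules form $\Rep(V')$ \cite{HKL,CKM}. The fusion
category $\CC_{V'}$ of all its modules has dimension
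$\dim V'\cdot\dim\Rep(V')$ and center $\CC\boxtimes\Rep(V')^{\rm rev}$
\cite{DMNO}.

\item\label{Ost} Let $I$ be induction to the center of a spherical fusion
category. The complexified fusion ring is isomorphic to $\End I(\one)$, and the
twist has trace zero on $I(x)$ for simple $x\not\cong\one$ \cite[\S2]{Ost}.

\item\label{unit} The module category of a unitary, strongly rational vertex
operator algebra is unitary \cite{OAI}. So is the category of modules over a
connected \'etale algebra in it \cite{CGGH}.

\item\label{HI} A unitary fusion category with six simple objects
$g^i,g^i\rho$, fusion rules
\begin{equation}\label{rules}
g^3=\one,\qquad \rho g=g^2\rho,\qquad
\rho^2=\one\oplus\rho\oplus g\rho\oplus g^2\rho,
\end{equation}
and trivial associator on $\{g^i\}$ is $\HH_2$ or $\HH_3$ (\cite{Izu18} with
\cite[Theorem~3]{EG17}). These two are Morita equivalent \cite{GS}.
\end{enumerate}
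The first statement in \ref{unit} is from a 2026 preprint. It enters only in the
last section, where it makes \ref{HI} applicable.

\section*{The explicit candidate}

Let $\alpha$ be a root of $A_1$. We write $(a;p;p')$ for the vector
$a\alpha/2+p+p'$ of $(A_1\oplus A_5\oplus A_2)^*$, with $p\in\Z^6$ and
$p'\in\Z^3$ taken modulo constant vectors. Adjoining $(1;1,1,1,0,0,0;0)$ to
$A_1\oplus A_5\oplus A_2$ gives $\Lambda=E_6\oplus A_2$. Let $W=V_\Lambda$, with a
$\pm1$-valued cocycle, its usual inner product and PCT operator $\Theta$. Its
nine simple modules are $W_\lambda$, $\lambda\in\Lambda^*/\Lambda$. For $u$ of
weight $n$, put $u^*=(-1)^n\Theta u$, $u_m=u_{(m+n-1)}$ and $o(u)=u_0$.

Let $(E',\alpha,F')$ be the $\ssl_2$-triple of $\alpha$. Let $(E,H,F)$ be the
principal triple of $\ssl_6\oplus\ssl_3$, with real coefficients, $F$ adjoint to
$E$, and
\[
H=(0;5,3,1,-1,-3,-5;2,0,-2),\qquad (H,H)=78.
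\]
These generate $\A=L_1(\ssl_2)\otimes L_{39}(\ssl_2)$, and their zero modes
generate an action of $G=SU(2)^2$. Put $\h=\C\alpha+\C H$. The \emph{charge}
$(a,b)$ of a vector is its pair of eigenvalues for $(\alpha_0,H_0)$. The
\emph{type} of a simple $\A$-module is the charge of its highest weight vector.

The vector $\mu=(\alpha+H)/2$ lies in $\Lambda$. Put $L=\Z\alpha+\Z\mu$ and
$K=\Lambda\cap L^\perp$. The lattice $K$ has rank six and no roots. Charges lie in
$L^*=\{(a,b):a\equiv b\bmod 2\}$, and the \emph{class} $q=(b-39a)/2$ identifies
$L^*/L$ with $\Z/39$. We use two gradings,
\[
D=41(L_0-L_0^{\A}),\qquad N=39L_0-\tfrac14(39a^2+b^2).
\]
On $W$ they satisfy $0\le D/41\le N/39$. The operator $D$ commutes with $\A$. On a
simple $\A$-submodule with top weight $n$,
\begin{equation}\label{Dval}
D=\begin{cases}41n-l(l+1)&\text{in type }(0,2l),\\
41(n+l-10)-l(l+1)&\text{in type }(1,39-2l),\end{cases}\qquad 0\le l\le19.
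\end{equation}
In particular $D$ modulo $41$ determines $l$. The operator $N$ is preserved by
translation by $L$ in any $V_L$-module, and by the Weyl element $g_0\in G$, which
negates charges.

Listing the vectors of norm at most four shows that $W_2$ has no charge $(1,b)$
with $b\ge15$. Its charge $(0,16)$ space is spanned by $e^\eta$, where
$\eta=(0;1,1,0,0,-1,-1;0)$. Its charge $(1,13)$ space is spanned by the highest
weight vectors $e^{\beta_i}$, where
\[
\beta_1=(1;2,1,0,0,0,0;0),\quad \beta_2=(1;1,1,1,1,0,-1;0),\quad
\beta_3=(1;1,1,1,0,0,0;1,0,-1).
\]

\begin{lemma}\label{choice}
There is $v=\sum c_ie^{\beta_i}$, with $|c_i|^2=1/3$, such that the span $M$ of
$Gv$ is $\Theta$-stable and $M_{(1)}M$ has no component of charge $(0,16)$. If
$\sum t_ic_i=0$ with real $t_i$, then $t_2^2=t_1^2$ and
$t_3^2=(2\pm\frac7{10})t_1^2$.
\end{lemma}

\begin{proof}
Up to signs, the antiunitary involution $g_0\Theta$ exchanges $e^{\beta_1}$ and
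$e^{\beta_2}$ and fixes $e^{\beta_3}$. Take $v$ fixed by it, with $|c_i|^2=1/3$.
Then $M$ is $\Theta$-stable, $c_1c_2=\pm c_3^2$, and the phase $c_1/c_2$ is still
arbitrary.

Choose an orthonormal basis of $\C^6$ with
$e^{yF}\epsilon_0=\sum_{i=0}^5y^i\binom5i^{1/2}\epsilon_i$. Taking a Wronskian
shows that, up to a common factor, the coefficient of
$\epsilon_{i_1}\wedge\dots\wedge\epsilon_{i_r}$ in
$e^F(\epsilon_0\wedge\dots\wedge\epsilon_{r-1})$ is
\begin{equation}\label{wron}
\varpi(i_1,\dots,i_r)=\prod_{s<t}(i_t-i_s)\prod_s\binom5{i_s}^{1/2}.
\end{equation}
Realize $V_{A_5}$ by six complex fermions $\chi_i$. Then
$e^\eta=\pm\chi_0\chi_1\chi_5^*\chi_4^*$, so $F^8e^\eta$ is proportional to
\[
\xi=\sum_{i<j,\ k<l,\ i+j=k+l}(-1)^{i+j-1}\varpi(i,j)\varpi(k,l)\,
\chi_i\chi_j\chi_l^*\chi_k^* .
\]
The diagonal entry of $o(\xi)$ at $e^{(a;p;p')}$ is
$\sum_{i<j}(-1)^{i+j-1}\varpi(i,j)^2p_ip_j$. For $\beta_1,\beta_2,\beta_3$ this is
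$10$, $10$ and $5-40+50$. The only off-diagonal entry among these vectors joins
$\beta_1$ to $\beta_2$, and equals $\pm\varpi(0,5)\varpi(2,3)=\pm50$. Thus
\[
3\,(v,o(\xi)v)=35\pm100\re(c_1/c_2).
\]
Choose the phase so that this vanishes. Then $v^*_{(1)}v\perp\xi$. Since
$v^*\otimes v$ generates the $G$-module $M\otimes M$, the first claim follows.

For the second, put $\zeta=c_1/c_3$. Then $c_2/c_3=\pm\bar\zeta$ and
$\re\zeta^2=\pm7/20$. Take real and imaginary parts of
$t_1\zeta\pm t_2\bar\zeta+t_3=0$.
\end{proof}

The candidate is
\[
U=\langle\A,v\rangle\subset W.
\]
It is generated by a $\Theta$-stable space of quasi-primary vectors, so it is a
unitary subalgebra. Hence it is simple, self-contragredient and of CFT type.

We have $(\beta_i,\beta_j)=2$ for $i\ne j$, so the $e^{\beta_i}$ commute in the
twisted group algebra. Also $\sum\beta_i=\alpha+\mu$ and
$v^*=\frac13\sum(c_ie^{\beta_i})^{-1}$. It follows that
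\begin{equation}\label{vv}
v^*_{(2)}v\in\h,\qquad v_{(-3)}v\in\C^\times e^{\alpha+\mu}v^*,\qquad
v_{(-5)}v_{(-3)}v\in\C^\times e^{\alpha+\mu}.
\end{equation}
The first relation gives $M_{(2)}M\subset\A_1$, and the last gives
$V_L\subset U$. By \eqref{Dval}, the subalgebra $\A^+=\ker D$ of $W$ is the sum
of $\A$ and the $\A$-module generated by $e^\mu$. So $\A^+\subset U$.

\section*{Strong rationality and the conformal vector}

\subsection*{1. Products of two and three generators}

For graded subspaces $X_i\subset W$, let $X_1\cdots X_n$ be the span of the
coefficients of $Y(x_1,z_1)\cdots Y(x_n,z_n)\one$, with $x_i\in X_i$. This product
is commutative and associative. Write $X[d]$ for the $d$-eigenspace of $D$ in
$X$. Let $\MM$ be the $\A^+$-module generated by $M$. Then $\MM=\MM[23]$ and
$U=\sum_n\MM^n$.

\begin{lemma}\label{two}
The eigenvalues of $D$ on $\MM^2$ below $46$ are among $0,23,33,40$. Moreover
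$\MM^2[0]=\A^+$ and $\MM^2[23]=\MM$.
\end{lemma}

\begin{proof}
Let $\XX$ be the $\A$-module generated by the vectors $m_{(k)}m'$, with
$m,m'\in M$. Their span is stable under nonnegative current modes, so it projects
onto the top of every simple summand of $\XX$. The types in $\XX$ are therefore
$(0,2l)$ with $l\le13$, and $\XX_1=\A_1$.

Fix $l$, and let $n$ be the least top weight of this type. The corresponding
projection of $m_{(3-n)}m'$ has symmetry $(-1)^n$ in $m,m'$. Indeed, the
$L_{-1}$-terms in the skew-symmetry formula project to zero by minimality of $n$.
The component $(0,2l)$ of $M\otimes M$ has symmetry $(-1)^l$. So
$n\equiv l\bmod2$, and $n\ne1$. By \eqref{Dval}, the possibilities with
$0\le D<46$ are
\[
\begin{array}{c|cccccc}
(l,n)&(0,0)&(6,2)&(8,2)&(9,3)&(12,4)&(13,5)\\\hline
D&0&40&10&33&8&23
\end{array}
\]
Lemma~\ref{choice} excludes $(8,2)$. Translation by $-\mu$ would turn $(12,4)$
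into a vector of charge $(-1,-15)$ in $W_2$, so it is excluded too. The summand
$(13,5)$ occurs at most once, because $M\otimes M$ is multiplicity free. By
\eqref{vv}, $v_{(-3)}v$ is a nonzero vector of $\XX\cap\MM$, so this summand
occurs and lies in $\MM$. Summands whose top weight is not least have $D\ge64$.

Finally, $\MM^2$ is obtained from $\XX$ by applying $\A^+$ and $L_{-1}-L_{-1}^{\A}$.
The latter operator kills $\A^+$ and raises $D$ by $41$.
\end{proof}

Put $\ZZ=\MM^2[33]$ and $\YY=\MM^2[40]$, and let
$\GG=\A^+\oplus\MM\oplus\ZZ\oplus\YY$.

\begin{lemma}\label{three}
We have $\MM^3[d]\subset\MM^2$ for $d<56$, and $\MM^3[d]\subset\MM^2+\MM\ZZ$ for
$d<63$.
\end{lemma}

\begin{proof}
Let $w\in W[d]$, $d<63$, be an $\A$-highest weight vector that is orthogonal to
$\MM^2$ but not to $M^3$. We show that $d\ge56$ and $w\not\perp\MM\ZZ$. This
suffices. If an inclusion failed, the orthogonal complement of its right side in
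$\MM^3[d]$ would be an $\A^+$-module not orthogonal to $M^3$. It would contain
such a $w$, because $M^3$ is stable under nonnegative current modes.

We may assume $L_1w\perp M^3$. Indeed, $L_1w$ is a highest weight vector in
$W[d-41]$ orthogonal to $\MM^2$. So the assumption holds for the least $d$, and
holds for all $d<63$ once the least is known to be at least $56$.

\emph{A polynomial.} The type of $w$ is $(1,39-2l)$ for some $l\le19$. Let $k+1$
be its weight, so that
\[
d=d(l,k)=41(k+l-9)-l(l+1).
\]
This is increasing in $k$ and $l$. Let $\Phi_i$ be the rational function
$(w,\prod_{j=1}^3Y(e^{y_jF}v,z_j)\one)$ with $F'$ applied to the $i$th vector. At
level one $E'_0w=E'_{-1}w=0$, so $\sum\Phi_i=\sum z_i\Phi_i=0$. The poles have
order at most two, because $w\perp\MM$. Writing $z_{ij}=z_i-z_j$ and
$\Delta(z)=z_{12}z_{13}z_{23}$, we get
\[
(\Phi_1,\Phi_2,\Phi_3)=(z_{23},z_{31},z_{12})\,P/\Delta(z)^2 .
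\]
Here $P\neq0$ is an antisymmetric, translation-invariant polynomial in the three
points $p_i=(y_i,z_i)$. It is homogeneous of degree $l$ in $y$ and $k$ in $z$.

The coefficient of $z_{12}^{i-2}y_{12}^j$ in $Y(F'e^{y_{12}F}v,z_{12})v$ lies in
$\XX$, and has weight $i+2$ and charge $(0,26-2j)$. It can have a component in a
summand of type $(0,2l')$ and top weight $n'$ only if
\[
n'\le i+2,\qquad i+j\ge11+n'-l'.
\]
Summands inside $\A^++\MM$ do not contribute to $\Phi_1$. The others have
$D\ge33$. This forces $n'-l'\ge-7$, and $l'\le6$ when $n'=2$. So $P$ vanishes to
order at least four on $p_1=p_2$, and by antisymmetry the order is odd. We
conclude:
\begin{itemize}
\item $P$ has \emph{order} $5$: it vanishes to order at least $5$ on $p_1=p_2$;
\item $P$ has \emph{contact} $7$: its restriction to $z_1=z_2$ is divisible by
$y_{12}^7$;
\item if $w\perp\MM\ZZ$, the coefficient of $z_{12}y_{12}^4$ in $P$ is zero.
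\end{itemize}

\emph{Degree counting.} Consider a nonzero bihomogeneous translation-invariant
polynomial with order $m$ and contact $c$ for each pair of points. If its
$z$-degree is less than $m$, it vanishes on $y_i=y_j$. It is then divisible by
$\Delta(y)$, and the quotient has order $m-1$ and contact $c-1$. Likewise, if its
$y$-degree is less than $c$, it is divisible by $\Delta(z)$, with quotient of
order $m-1$. Setting $p_3=0$ shows that its total degree is at least $2m$, with
equality only for multiples of $(y_{12}z_{23}-z_{12}y_{23})^m$.

If $l\le6$, then $P/\Delta(z)$ is a polynomial of order $4$, so $l+k\ge11$. Since
$l+k\ge12$ would give $d\ge81$, $P$ is a multiple of
$\Delta(z)(y_{12}z_{23}-z_{12}y_{23})^4$. Then $d=62$, and the coefficient of
$z_{12}y_{12}^4$ is nonzero, as required.

If $l\ge7$, then $k\le4$, since $d(7,5)=67$. So $P'=P/\Delta(y)^{5-k}$ has order
$k$ and contact $k+2$. Its $y$-degree is at least $k+2$: otherwise it would be
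divisible by $\Delta(z)$ and then by $\Delta(y)^2$, which has degree $6\ge k+2$.
Hence $l\ge17-2k$. The values $d(9,4)=74$, $d(11,3)=73$ and $d(13,2)=64$ exclude
$k\ge2$. If $k=0$, then $\Delta(y)^7$ divides $P$, contradicting $l\le19$.

So $k=1$ and $P'=\sum z_iA_i(y)$, where $\sum A_i=0$ and $y_{23}^3\mid A_1$, and
cyclically. The three cubes $y_{ij}^3$ are linearly independent, so $l\ge16$. As
$d(17,1)=63$, we have $l=16$ and $d=56$. If the coefficient of $z_{12}y_{12}^4$
vanished, the quartic $A_1$ would be divisible by $y_{12}y_{13}y_{23}^3$, forcing
$P=0$.
\end{proof}

\subsection*{2. The weight-one space}

Write $\langle X_1,\dots,X_n\rangle=0$ if every vacuum correlation function of
vectors $x_i\in X_i$ vanishes. The next lemma is an analogue, for the grading
$D$, of the fact that a rational function with too few poles is zero.

\begin{lemma}\label{ward}
Let $X_i\subset W[d_i]$ be $\A^+$-submodules and $r_i$ integers. Suppose that
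\[
\langle X_1,\dots,(\MM X_i)[r],\dots,X_n\rangle=0\quad\text{for all $i$ and all }r<r_i,
\]
and that $\sum_i(23+d_i-r_i)<46$. Then $\langle\MM,X_1,\dots,X_n\rangle=0$.
\end{lemma}

\begin{proof}
Restrict the correlation function to one simple $\A$-summand in each entry. Fix
the positions $z_i$ of the $X_i$, and let $z$ be the position of $\MM$. We obtain
a holomorphic section $f(z)$ of the bundle of conformal blocks of $\A$ over
$\C\setminus\{z_i\}$. For the flat metric of \ref{KZ}, $\log\|f\|$ is subharmonic.

The component of $Y(m,t)x_i$ in a simple summand of $(\MM X_i)[r]$ is
$t^{(r-23-d_i)/41}$ times an intertwining operator of $\A$. With $t=z-z_i$, that
intertwining operator contributes a solution of the KZ equation in $z$. So in a
flat frame the coordinates of $f$ are series in the powers $t^{(r-23-d_i)/41}$
with $r\ge r_i$. This gives
\[
\|f\|=O(|z-z_i|^{-s_i}),\qquad s_i=(23+d_i-r_i)/41 .
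\]
At infinity, $(\one,Y(m,z)\,\cdot\,)$ is $z^{-(23+r)/41}$ times an intertwining
operator on $W[r]$. It vanishes for $r<23$, since $L_{-1}$ does not lower $D$. So
$\|f\|=O(|z|^{-46/41})$ in the same way.

Thus $\log\|f\|+\sum s_i\log|z-z_i|$ extends to a subharmonic function on $\C$
that tends to $-\infty$ at infinity. By the maximum principle $f=0$.
\end{proof}

\begin{proposition}\label{gap}
We have $U_1=\A_1$. The eigenvalues of $N$ on $U$ below $39$ are among
$0,26,36,38$. The value $0$ occurs only in class $0$, and $36$ occurs only if
$\ZZ\ne0$.
\end{proposition}

\begin{proof}
We first show that $U[d]\subset\GG$ for $d<41$. Let $\JJ_d=W[d]\cap\GG^\perp$.
The $\A^+$-modules $\GG$ and $\JJ_d$ are stable under $\Theta$, and also under
$L_1$, because $L_1-L_1^{\A}$ lowers $D$ by $41$. So being orthogonal to one of
them is equivalent to the vanishing of correlation functions with it. We must
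prove
\begin{equation}\label{claim}
\langle\JJ_d,X_1,\dots,X_n\rangle=0\qquad(d<41,\ X_i\in\{\MM,\ZZ,\YY\}).
\end{equation}
Lemmas~\ref{two} and \ref{three} give $\langle\JJ_d,\MM,\GG\rangle=0$. Hence
$(\MM\JJ_d)[r]\subset\JJ_r$ for $r<41$.

Give $\MM,\ZZ,\YY$ the costs $7,11,13$, and prove \eqref{claim} by induction on
the total cost, the case $n=0$ being clear. In a nonzero correlation function, an
entry contained in a product may be replaced by its factors, and an entry $\A^+$
may be dropped. So replacing a pair of entries $\MM,X$ by $(\MM X)[r]$ saves
cost as follows.
\begin{center}
\begin{tabular}{@{}ccccc@{}}
\toprule
$X$&for $r<r_i=$&$(\MM X)[r]$ lies in&saving at least&$23+d_i-r_i$\\
\midrule
$\MM$&46&$\GG$&1&0\\
$\MM$&33&$\A^++\MM$&7&13\\
$\ZZ$&56&$\MM^2$&4&0\\
$\YY$&63&$\MM^2+\MM\ZZ$&2&0\\
$\JJ_d$&41&$\JJ_r$&7&at most 22\\
\bottomrule
\end{tabular}
\end{center}
If some $X_i$ is $\MM$, apply Lemma~\ref{ward} to it, using the first row for the
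other copies of $\MM$. If there is no $\MM$ but there is a $\YY$, replace one
$\YY$ by $\MM,\MM$, which adds $1$ to the cost. If all $X_i$ are $\ZZ$, replace one
by $\MM,\MM$, which adds $3$. In these two cases apply Lemma~\ref{ward} to one new
entry, using the second row for the other. Every relevant saving exceeds the
added cost, and the last column sums to at most $35<46$. This proves
\eqref{claim}.

The space $W_1$ has no $G$-invariants, so $D<41$ on it, and $U_1=\GG_1=\A_1$. A
vector of $U$ with $N<39$ also lies in $\GG$. Using $L$ and $g_0$, we may assume
that its charge is in the first row below. The condition $N<39$ then bounds its
weight.
\[
\begin{array}{c|c|c|c}
\text{charge}&(0,0),\dots,(0,12),\ (1,1),\dots,(1,9)&
\begin{matrix}(0,14),(0,16),\\(1,11),(1,13),(1,15)\end{matrix}&(0,18),(0,20),(1,17)\\\hline
\text{weight}&\le1&\le2&\le3
\end{array}
\]
By \eqref{Dval}, the only tops of $\GG$ in weights at most three are the vacuum,
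$(1,13)$ and $(0,12)$ in weight two, and $(0,18)$ in weight three. So the only
charges that occur are $(0,0)$, $(0,2)$, $(1,11)$, $(1,13)$, $(0,18)$, with
$N=0,38,38,26,36$.
\end{proof}

\subsection*{3. Parafermions and the conformal vector}

Let $X$ be $U$ or, once we know that $\omega\in U$, any simple $U$-module. Call a
vector \emph{$\h$-primary} if the positive modes of $\h$ kill it. Let $\pi$ be the
projection onto such vectors along $\h$-descendants.

Let $u\in U$ be an $\h$-primary, quasi-primary unit vector of weight $n$, charge
$\nu$ and class $\pm j$. Write $N(u)=39h=39-\kappa$. Since $U_1=\A_1$,
\[
\pi Y(u^*,z)u=z^{-2n}(\one+z^2x_u+\cdots)
\]
with $x_u\in U\cap(V_K)_2$ quasi-primary. Skew-symmetry gives
$x_u=x_{u^*}=\Theta x_u$.

On $\h$-primary vectors of $X$, write $\pi Y(u,z)=\psi(z)z^{\nu_0}$, and define
$\psi^*$ likewise from $u^*$. The coefficient of $z^{i/39-h}$ in $\psi(z)$ raises
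$N$ by $i$. Removing the Heisenberg factors from the locality and associativity
identities gives
\[
(z-t)^{2h}\psi^*(z)\psi(t)=(t-z)^{2h}\psi(t)\psi^*(z)=1+(z-t)^2Y(x_u,t)+\cdots.
\]
Fix a space of $\h$-primary vectors of given weight and charge, of class $q$. The
part of this operator that preserves the space is a finite sum
$\sum_s(t/z)^sp_s$, where $39s$ runs over a residue class $\pm2jq$ modulo $39$.
Expanding at $z=t$,
\begin{equation}\label{mom}
\sum p_s=1,\qquad\sum sp_s=0,\qquad\sum s^2p_s=2\,o(x_u).
\end{equation}

Let $|m|$ denote the distance from $m$ to $39\Z$, and put
\[
T(m)=|m|\,(39-|m|)/78,\qquad\sigma=|2jq|.
\]
One of $\psi,\psi^*$ has a mode lowering $N$ by $\sigma+\kappa$, and the other has
a mode raising $N$ by $\sigma-\kappa$. Multiply these by $\sqrt{39}$ and call them
$S^-$ and $S^+$. They replace $\sigma$ by $|\sigma+2\kappa|$ and
$|\sigma-2\kappa|$ respectively. In a product $S^\pm S^\mp$, the left factor is the
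mode leading back to our space.

Suppose that all lower modes of the two fields vanish on the space, that is, those
changing $N$ by at most $\sigma-\kappa-39$. After exchanging $u$ and $u^*$ if
necessary, the only exponents are $\sigma/39$ and $\sigma/39\pm1$. The extreme
coefficients are $S^+S^-/39$ and $S^-S^+/39$. Then \eqref{mom} becomes
\begin{equation}\label{string}
S^-S^+-S^+S^-=\sigma,\qquad 39\,o(x_u)=T(2jq)+S^+S^- .
\end{equation}

If $u'$ is another vector like $u$, invariance of the inner product gives
$(x_u,x_{u'})=(u',o(x_u)u')$. Similarly $(\omega_K,x_u)=h$, where $\omega_K$ is
the conformal vector of $V_K$.

We also need the case $u'=u$, for $j\ne0$ and $N(u)\le42$. Acting on $u$, the
largest exponent is $2h$, with $p_{2h}=1$ and $p_{2h-1}=-2h$. An exponent below
$2h-3$ would require a vector of nonzero class with $N\le4N(u)-156\le12$, which
Proposition~\ref{gap} forbids. Evaluating $\sum_s(s-2h+2)(s-2h+3)p_s$ directly
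and by \eqref{mom} now gives
\begin{equation}\label{diag}
(x_u,x_u)=h(3-2h).
\end{equation}

\begin{lemma}
The spaces $\YY$ and $\ZZ$ are nonzero.
\end{lemma}

\begin{proof}
Let $m_b\in M$ be a unit vector of charge $(1,b)$, and put
$\phi(b)=9(m_b,o(x_v)m_b)-1$. The vector $x_v$ lies in $\XX_2$, is fixed by $g_0$,
and commutes with the first $\ssl_2$. So it has only spins $0,2,4,6$ for the
second $\ssl_2$, and spin $6$ requires $\YY\ne0$. By the Wigner--Eckart theorem,
$\phi$ is a polynomial in $b^2$ of degree at most three, and at most two if
$\YY=0$.

By \eqref{diag}, $\phi(13)=9$. For $b=11,9,7,5$, the vector $m_b$ has
$N=38,48,56,62$ and $\sigma=13,0,13,13$. So $S^-m_b$ has $N=12,35,30,36$.
Proposition~\ref{gap} and \eqref{string} give $\phi(11)=\phi(7)=0$ and
$\phi(9)=-1$, and also $\phi(5)=0$ if $\ZZ=0$.

If $\YY=0$, then $\phi$ is a multiple of $(b^2-121)(b^2-49)$, so
$\phi(13)/\phi(9)=-9/2$. If $\ZZ=0$, there is an extra factor $b^2-25$ and the
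ratio is $-81/7$. But the ratio is $-9$.
\end{proof}

Let $u_1,u_{14},u_{13}$ be the normalizations of $E,Fv,v$. Let $u_9\in\ZZ$ and
$u_6\in\YY$ be unit highest weight vectors of types $(0,18)$ and $(0,12)$. Then
$u_j$ has class $\pm j$. Put $x_j=x_{u_j}$. In the order $j=1,14,13,9,6$,
\[
N(u_j)=38,\ 38,\ 26,\ 36,\ 42,\qquad \kappa_j=1,\ 1,\ 13,\ 3,\ -3 .
\]

\begin{proposition}\label{sum}
We have
\[
\omega_K=\tfrac12(x_1+x_{14}+x_{13})+\tfrac23x_9+x_6 .
\]
In particular $\omega=\omega_{\h}+\omega_K$ lies in $U$, so $U\subset W$ is
conformal and $c(U)=8$.
\end{proposition}

\begin{proof}
In the order above, the Gram matrix of the $x_j$ is
\[
\frac1{39^2}\begin{pmatrix}
1558&661&169&189&162\\661&1558&169&189&162\\169&169&1690&0&0\\
189&189&0&1620&135\\162&162&0&135&1386\end{pmatrix}.
\]
The diagonal is \eqref{diag}. For the other entries, Proposition~\ref{gap} allows
us to apply \eqref{string}, which gives $39(x_i,x_j)=T(2ij)+\|S_i^-u_j\|^2$. The
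data are:
\[
\begin{array}{c|ccccccc}
i&1&13&1,14&1,14&13&13&9\\
j&14&1,14&9&6&9&6&6\\\hline
|2ij|&11&13&18&12&0&0&9\\
N(S_i^-u_j)&26&12&17&29&23&29&30
\end{array}
\]
By Proposition~\ref{gap}, $S_i^-u_j=0$ except in the first column. There
$S_1^-=E_0$ and the squared norm is $13$.

Let $x$ be the proposed expression for $\omega_K$. Multiplying the matrix by
$(\frac12,\frac12,\frac12,\frac23,1)$ gives $(x,x_j)=N(u_j)/39=(\omega_K,x_j)$.
Hence
\[
(x,x)=(x,\omega_K)=\frac{19+19+13+24+42}{39}=3=(\omega_K,\omega_K),
\]
and $\|x-\omega_K\|^2=0$.
\end{proof}

\subsection*{4. $C_2$-cofiniteness}

\begin{lemma}\label{join}
A unitary vertex operator algebra $V$ of CFT type that is generated by
$C_2$-cofinite unitary subalgebras is $C_2$-cofinite.
\end{lemma}

\begin{proof}
For $r\ge1$, let $O_r$ consist of the vectors killed by $u_m$ for all homogeneous
$u\in V$ and all $m\ge\operatorname{wt}u+r$. Taking adjoints shows that
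$O_r=C_{r+1}(V)^\perp$. By the commutator formula, each mode maps $O_r$ into some
$O_{r'}$. Call $u$ \emph{bounded} if each of its modes is a bounded operator on
each $O_r$.

The bounded vectors form a vertex subalgebra. Indeed, on $O_r$ the iterate
formula writes a mode of $u_{(k)}u'$ as a fixed finite sum of products of a mode of
$u$ and a mode of $u'$.

Let $R$ be a $C_2$-cofinite unitary subalgebra. Then $V$ is an orthogonal sum of
simple $R$-modules $X$, from finitely many isomorphism classes. The component in
$X$ of a vector of $O_r$ lies in $C_{r+1}(X)^\perp$, which is finite-dimensional
by \ref{Ctwo}. So all vectors of $R$ are bounded.

Therefore $\omega$ is bounded. Thus $L_0$ is bounded on the graded space
$O_1=C_2(V)^\perp$, which must be finite-dimensional.
\end{proof}

The algebra $U$ is generated by $\A$ and $R=\langle V_L,v,v^*\rangle$. The
differences $\beta_i-\beta_j$ span a copy of $\sqrt2A_2$ in $K$. Absorb the phases
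of the $c_i$ into the commuting elements $e^{\beta_i}$. Expanding $Y(v^*,z)v$
gives
\[
x_v=\tfrac23\,\omega_{\sqrt2A_2}+\tfrac13\sum_{i\ne j}e^{\beta_i-\beta_j}.
\]
By \ref{Potts}, $\frac35x_v$ generates the Virasoro algebra $L(\frac45,0)$. For
$\omega_{\h}+\frac35x_v$, the vectors $v,v^*$ have weight
$\frac43+\frac35\cdot\frac{10}9=2$. So $R$ is a conformal extension of
$V_L\otimes L(\frac45,0)$. It is a finite sum of simple modules for this algebra,
and is $C_2$-cofinite by \ref{Ctwo}. By Lemma~\ref{join}, \emph{$U$ is
$C_2$-cofinite}.

\subsection*{5. Lowest weights and rationality}

Let $X$ be a simple $U$-module, not assumed unitary. The eigenvalues of $N$ on
$X$ differ by integers. There is a least one, $N_X$, because $L^*/L$ is finite.
Call its eigenvectors \emph{minimal}.

\begin{proposition}\label{table}
The set of classes of minimal vectors is stable under $q\mapsto-q$ and
$q\mapsto14q$. If it contains $0$, then $X\cong U$. Otherwise it contains a class
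in the following table, and $N_X$ is as shown.
\[
\begin{array}{c|cccccccccc|c|c|c}
q&1&2&4&5&6&7&9&12&15&18&3&16&13\\\hline
N_X&12&11&10&14&9&\frac{19}2&10&12&9&9&9&5,\frac{15}2\text{ or }11&\frac{13}2,8\text{ or }11
\end{array}
\]
\end{proposition}

\begin{proof}
Say that a vector has \emph{height} $\varepsilon$ if $N=N_X+\varepsilon$ on it.
Vectors of height at most $10$ are $\h$-primary, and \eqref{string} applies to
them for all five $j$, since $\sigma-\kappa_j\le22$. So on such vectors of class
$q$, Proposition~\ref{sum} reads
\begin{equation}\label{rule}
N_X+\varepsilon=N_0(q)+\tfrac12\bigl(S_1^+S_1^-+S_{14}^+S_{14}^-+S_{13}^+S_{13}^-\bigr)
+\tfrac23S_9^+S_9^-+S_6^+S_6^- ,
\end{equation}
where
\[
N_0(q)=\tfrac12\bigl(T(2q)+T(28q)+T(26q)\bigr)+\tfrac23T(18q)+T(12q).
\]
Moreover $S_j^-=0$ whenever $|2jq|+\kappa_j>\varepsilon$.

Let $w$ be minimal of class $q$. Then $g_0w$ is minimal of class $-q$. If
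$3\nmid q$, then $S_{13}^+w$ is minimal of class $14q$, and is nonzero by
\eqref{string}. If $3\mid q$, then $14q=q$. The table lists one class from each
nonzero orbit.

Suppose $q=0$, and translate $w$ to charge zero. The generators $E',F',E,F,v$ of
$U$ have $N<39$, so their modes $u_{(k)}$ with $k\ge0$ would lower $N$. Hence they
kill $w$. Thus $w$ is vacuum-like and $X\cong U$.

For the first ten classes $|12q|>3$, so all five $S_j^-$ kill $w$ and
$N_X=N_0(q)$. For the last three we apply \eqref{rule} to a nearby vector $w'$.
In each case \eqref{string} shows that $w'\neq0$, and the terms not mentioned
vanish on $w'$.

\emph{Class $3$.} The vector $w'=S_1^+w$ has class $2$ and height $5$, and
$S_1^+S_1^-w'=6w'$. So $N_X+5=11+3$.

\emph{Class $16$.} The vector $w'=(S_1^+)^2w$ has class $18$ and height $10$, and
$S_1^+S_1^-w'=(7+5)w'$. So $N_X+10=9+6+t/2$, where $t$ is an eigenvalue of
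$S_{14}^+S_{14}^-$. The operator $S_{14}^-$ passes through
$(\sigma,\varepsilon)=(3,10),(5,6),(7,0)$ and then vanishes. By \eqref{string},
$t\in\{0,5,5+7\}$.

\emph{Class $13$.} For $j=6$ we have $\sigma=0$. If $S_6^+S_6^-w=0$, then
$N_X=N_0(13)=13/2$. Otherwise both vectors $S_6^\pm w$ are nonzero, and one of
them has class $19$ and height $3$. Applying $S_9^+$ to it gives $w'$ of class $28$
and height $9$, with $S_9^+S_9^-w'=9w'$. Since $N_0(28)=11$, we get
$N_X+9=11+6+t/2$, with $t$ again an eigenvalue of $S_{14}^+S_{14}^-$. Now
$S_{14}^-$ passes through $(4,9),(6,4)$ and then vanishes, so $t\in\{0,6\}$.
\end{proof}

In particular the generalized eigenvalues of $N$ are nonnegative on every module
of finite length. Given a surjection from such a module onto $U$, lift $\one$ to a
vector of charge zero and generalized weight zero. As in the case $q=0$, the lift
is vacuum-like, so the surjection splits. Thus $U$ is projective.

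For simple $X$ with contragredient $X'$, the surjection $X'\boxtimes X\to U$
therefore splits. By right exactness the length of $X^{\boxtimes n}$ grows at most
exponentially. So $X$ is rigid by \ref{EP}, and $X\cong X\boxtimes U$ is
projective. The module category is therefore semisimple, and by \ref{Ctwo}
\emph{$U$ is strongly rational}. (Rationality would also follow from
$C_2$-cofiniteness by the recent preprint \cite{Eq}.)

\section*{Exactly ten summands in the lattice modules}

\begin{proposition}\label{branch}
As $U$-modules, $W=U\oplus B$ with $B$ simple, and $W_\lambda$ is simple for
$\lambda\ne0$.
\end{proposition}

\begin{proof}
The module $U$ occurs once in $W$ and in no other $W_\lambda$. Let
$X\not\cong U$ be a simple summand of $W_\lambda$. It suffices to find a nonzero
vector of $W_\lambda$ contained in every such $X$.

For a given charge and a given value $N\le14$, the corresponding subspace of
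$W_\lambda$ has dimension at most one. Indeed, it is spanned by exponentials
whose components orthogonal to $L$ have norm $2N/39<1$, and $K$ has no nonzero
vector of norm below $4$.

We have $39L_0\equiv N+q^2\bmod39$, and $L_0\in\frac13\Z$ on $W_\lambda$. Only six
entries of Proposition~\ref{table} are compatible with this. So $X$ contains one
of the following lines, which we specify by charge and weight.
\begin{center}
\begin{tabular}{@{}cccc@{}}
\toprule
$L_0\bmod1$&classes&target line&other lines\\
\midrule
$2/3$&$4$&$(0,8)$ at $2/3$&none\\
$1/3$&$14;\ 9$&$(1,11)$ at $4/3$&$(0,-18)$ at $7/3$\\
$0$&$5;\ 15,12$&$(0,10)$ at $1$&$(-1,-9)$ at $1$,\quad$(-1,-15)$ at $2$\\
\bottomrule
\end{tabular}
\end{center}
The line $(-1,-9)$ exists only for $\lambda=0$, and the line $(-1,-15)$ only for
$\lambda\ne0$.

We show that each of the other lines generates the target line. By duality we may
replace $\lambda$ by $-\lambda$. The line is then spanned by $e^{-\gamma}$, with
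$\gamma$ as below and $p'=(1,0,0)$ or $(0,0,-1)$. A mode of $v$ sends $e^{-\gamma}$
to $\sum\pm c_ie^{\beta_i-\gamma}$. The component of this vector in the
$G$-module generated by the target line is proportional to $\sum t_ic_i$, with
real $t_i$ given up to sign by \eqref{wron}.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
$\gamma$&$|t_1|,\ |t_2|,\ |t_3|$&$t_1^2,\ t_2^2,\ t_3^2$\\
\midrule
$(0;1,1,0,0,-1,-1;p')$&$\varpi(0,4,5),\ \varpi(2,3,4),\ \varpi(2,4,5)$&$2000,\ 2000,\ 1800$\\
$(1;1,1,1,0,0,0;0)$&$\varpi(0)\varpi(2),\ \varpi(3)\varpi(5),\ 0$&$10,\ 10,\ 0$\\
$(1;1,1,0,0,0,-1;p')$&$\varpi(0,5),\ \varpi(2,3),\ \varpi(2,5)$&$25,\ 100,\ 90$\\
\bottomrule
\end{tabular}
\end{center}
By Lemma~\ref{choice}, the component is nonzero in each case. Applying a power of
$E$ shows that $X$ contains the target line.
\end{proof}

\section*{The categorical identification}

By \ref{Ctwo} and \ref{unit}, $\CC=\Rep(U)$ is a unitary modular category. We
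first determine the fusion rules of $\CC_W$.

By \ref{center}, its center is $\CC\boxtimes\Rep(W)^{\rm rev}$. The multiplicity
of $X\boxtimes W_\lambda$ in $I(x)$ is
$\dim\Hom_U(X,x\otimes_WW_{-\lambda})$. So by \ref{Ost} and
Proposition~\ref{branch}, $\CC_W$ has
\[
\sum_\lambda\dim\End_U(W_\lambda)=10
\]
simple objects. They are the nine invertible objects $W_\lambda$ and one more
object $\tau$, which is fixed by them. Let $d$ be its dimension.

For $\lambda\neq0$, the modules $B$ and $W_\lambda$ have different dimensions. So
$W\boxtimes B=W\oplus k\tau$ for some $k\ge0$, and $\dim W=2+kd$. The dimension
formula in \ref{center} gives $9+d^2=9(2+kd)$, that is,
\[
d=\tfrac32\bigl(3k+\sqrt{9k^2+4}\bigr).
\]
If $k=0$, then $B\boxtimes B=U$ and $[B_1,B_1]\subset U_1$. This is false, since
two root vectors of height two in $\ssl_6$ have a bracket of height four. So
$k\ge1$ and $d$ is irrational.

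For $\lambda\ne0$, the object $W\boxtimes W_\lambda$ of $\CC_W$ has dimension
$2+kd$. It is therefore the sum of two invertible objects and $k\tau$. By
Frobenius reciprocity, these eight $W_\lambda$ form four pairs of isomorphic
$U$-modules. As $\sum_\lambda\theta_\lambda=3$, the twists of the four pairs sum
to $1$. Every simple $U$-module $X$ other than $U$, $B$ and these four satisfies
$W\boxtimes X=n_X\tau$ for some $n_X$.

Now compute the dimension of $\tau$ as a $U$-module, and the trace of the twist on
it. The trace is zero by \ref{Ost}, because
$I(\tau)=\tau\boxtimes\bigoplus_\lambda W_\lambda$. We get
\begin{align*}
k(1+kd)+4k(2+kd)+d\sum n_X^2&=d(2+kd),\\
k(1+kd)+k(2+kd)+d\sum n_X^2\theta_X&=0.
\end{align*}
Equivalently,
\begin{equation}\label{gauss}
\sum n_X^2=4k^2+2,\qquad
\sum n_X^2\theta_X=-\tfrac k2\bigl(k+\sqrt{9k^2+4}\bigr).
\end{equation}

By Proposition~\ref{table}, each $\theta_X$ is a $78$th root of unity. The only
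real quadratic subfield of $\mathbb Q(\zeta_{78})$ is $\mathbb Q(\sqrt{13})$, so
$9k^2+4=13m^2$ with $m>0$. By the quadratic Gauss sum, the average of the Galois
conjugates of $\sqrt{13}\,\theta_X$ has absolute value at most $13/12$. So
\eqref{gauss} gives
\[
\tfrac{13}2km\le\tfrac{13}{12}(4k^2+2),\qquad\text{that is,}\qquad 3km\le2k^2+1.
\]
Since $m>4k/5$, this forces $k=1$. Thus $d=3\delta$, where
$\delta=(3+\sqrt{13})/2$.

Choose one of the two isotropic lines $\{0,\pm\lambda\}$ in $\Lambda^*/\Lambda$.
Then $V=W\oplus W_\lambda\oplus W_{-\lambda}$ is $V_{E_8}$. By \ref{center} and
\ref{unit}, $\DD=\CC_V$ is a unitary fusion category with
$Z(\DD)\simeq\CC$. Its dimension is $(9+d^2)/3=3+3\delta^2$.

Every simple object of $\DD$ is a summand of an object induced from $\CC_W$. The
nine invertible objects induce to a group $\{\one,g,g^2\}$. Its associator is
trivial, because it is the image of the other isotropic line, which is a copy of
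$\Rep(\Z/3)$. The object induced from $\tau$ has a three-dimensional endomorphism
algebra, so it is a sum of three distinct simple objects. Their dimensions have
sum $3\delta$ and sum of squares $3\delta^2$, so each equals $\delta$.

Hence $\DD$ has rank six. By \ref{Ost}, its fusion algebra is $\End_U(V)$. This
algebra is noncommutative, since it has dimension six while $V$ has only four
simple summands.

One of the three noninvertible objects is self-dual; call it $\rho$. If
$g\rho\cong\rho$ or $\rho g\cong\rho$, then $\delta^2\in3+\Z\delta$, contradicting
$\delta^2=1+3\delta$. So the simple objects are $g^i$ and $g^i\rho$, and
noncommutativity forces $\rho g=g^2\rho$. Conjugation by $g$ then fixes $\rho^2$
and permutes the $g^i\rho$ cyclically. Comparing dimensions gives
\eqref{rules}.

By \ref{HI}, $\DD$ is Morita equivalent to $\HH_3$, so $\CC\simeq Z(\HH_3)$ as
braided categories. Both sides have positive dimensions, and a spherical
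structure with positive dimensions is unique \cite[Proposition~8.23]{ENO}. The
equivalence is therefore ribbon, which completes the proof of
Theorem~\ref{main}:
\[
\boxed{\Rep(U)\simeq Z(\HH_3)\quad\text{as ribbon categories.}}
\]

\end{document}
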